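\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\title{Planar triangulations of toughness $3/2$ without long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 By a classical theorem of Whitney, planar triangulations of toughness greater than $3/2$ are Hamiltonian.
 We construct $n$-vertex planar triangulations of toughness exactly $3/2$ in which every cycle has length $O(n^{0.986})$.
 Hence $3/2$ is the largest toughness for which the shortness exponent of planar triangulations is less than~$1$.
 Such a bound was previously known for toughness up to $5/4$.
 We also construct $3/2$-tough triangulations with only six separating triangles, arbitrarily far apart, in which every cycle has linear distance from some vertex.
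 This answers a question of Georgakopoulos [Asymptotic connectivity, hamiltonicity and toughness, arXiv:2610.09992] in the negative.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and a \emph{triangulation} is a maximal planar graph.
We write $c(G)$ for the number of components of $G$.
Following Chv\'atal~\cite{Chv}, a graph $G$ is \emph{$t$-tough} if $|X|\geq t\cdot c(G-X)$ for every $X\subseteq V(G)$ with $c(G-X)\geq 2$.
A triangulation of toughness greater than $3/2$ has no separating triangle, so it is Hamiltonian by Whitney's theorem~\cite{Whi}.
Recently, Shan~\cite{Sha25} showed that toughness exactly $3/2$ does not suffice.
This raises the question of how far from Hamiltonian a $3/2$-tough triangulation can be.

We consider two measures for this.
The \emph{shortness exponent}~\cite{GW} of an infinite class of graphs is the limit inferior of $\log \operatorname{circ}(G)/\log|V(G)|$ over the class, where $\operatorname{circ}(G)$ is the length of a longest cycle.
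For $5/4$-tough triangulations it is less than~$1$~\cite{HO,Kab}, and to our knowledge the range $5/4<t\leq 3/2$ has remained open.
Secondly, a cycle is \emph{$R$-dense} if every vertex has distance at most $R$ from it.
Georgakopoulos~\cite[Problem~1.12]{Geo} asks whether there is an $R$ such that every $3/2$-tough triangulation has an $R$-dense cycle.

\paragraph{Our Results.}

We settle both questions.
First, longest cycles can be sublinear all the way up to Whitney's threshold.

\begin{thm}\label{thm:short}
 There are infinitely many $3/2$-tough triangulations $G$ with $\operatorname{circ}(G)=O(|V(G)|^{\sigma})$, where $\sigma=\log_{23}22<0.986$.
 In particular, $3/2$ is the largest $t$ such that $t$-tough triangulations have shortness exponent less than~$1$.
\end{thm}

Second, the answer to Georgakopoulos' question is negative, even for triangulations that are very close to being $4$-connected.

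\begin{thm}\label{thm:dense}
 For every $D$ there are $\varepsilon>0$ and infinitely many $3/2$-tough triangulations $G$ such that
 \begin{enumerate}[label=(\roman*)]
  \item $G$ has exactly six separating triangles, pairwise at distance at least $D$, and
  \item for every cycle $C$ in $G$, some vertex has distance at least $\varepsilon|V(G)|$ from $C$.
 \end{enumerate}
 In particular, for every $R$ some $3/2$-tough triangulation has no $R$-dense cycle.
\end{thm}

Keeping the separating triangles apart does not restore long cycles either.

\begin{thm}\label{thm:far}
 For every $D$, the class of $3/2$-tough triangulations whose separating triangles are pairwise at distance at least $D$ has shortness exponent less than~$1$.
\end{thm}

Finally, we note that one consequence of Hamiltonicity, due to Knauer and Ueckerdt~\cite{KU}, does follow from toughness.

\begin{thm}\label{thm:trees}
 The edges of every $3/2$-tough triangulation can be partitioned into two trees and a spanning tree of maximum degree at most~$3$.
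\end{thm}

\paragraph{Related Work.}

Nishizeki~\cite{Nis} found a $1$-tough triangulation that is not Hamiltonian.
Dillencourt~\cite{Dil} and Tk\'a\v{c}~\cite{Tka} showed that $1$-tough triangulations have shortness exponent less than~$1$.
Harant and Owens~\cite{HO} extended this to toughness $5/4$, where Kabela~\cite{Kab} improved the bound to $\log_{30}22$.
Owens~\cite{Owe} constructed non-Hamiltonian triangulations whose toughness approaches $3/2$, and Shan~\cite{Sha25,Sha26} reached $3/2$.
For planar graphs that are not triangulations, short longest cycles at toughness $3/2$ go back to Harant~\cite{Har}.
Regarding the position of the separating triangles, B\"ohme and Harant~\cite{BH} showed that keeping them far apart does not force a Hamiltonian cycle.
Fujisawa and Zamfirescu~\cite{FZ} gave non-Hamiltonian $1$-tough triangulations in which they are pairwise disjoint.

Our approach resembles the scheme of Knauer and Ueckerdt~\cite{KU}.
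They prove one lemma for a single piece of a triangulation, add up its effect along a tree of pieces, and compare the number of filled faces with the number of vertices available to serve them.
Our tree branches at quadrilateral as well as triangular faces, and we use a similar count to exclude long cycles.
Two of our ingredients are classical.
The recursive filling of faces is due to Moon and Moser~\cite{MM}.
The use of a triangle that a cycle can traverse only once comes from the odd components in Tutte's factor theorem~\cite{Tut}, which also underlie the examples in~\cite{Owe,Sha25}.
Our contribution is a family of pieces that remain $3/2$-tough however they are glued, and whose obstruction concerns all cycles, spanning or not.

\paragraph{Organization of the Paper.}

Section~\ref{sec:key} introduces the pieces, called frames, and bounds their toughness in Lemma~\ref{lem:key}.
In Section~\ref{sec:trees} we join frames along a tree and study the cuts and cycles of the resulting triangulation.
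Theorems~\ref{thm:short}--\ref{thm:far} are deduced in Section~\ref{sec:proofs}.
Section~\ref{sec:tight} discusses how far they can be strengthened and contains the proof of Theorem~\ref{thm:trees}.
We close with open problems in Section~\ref{sec:conc}.

\section{The Key Lemma}\label{sec:key}

We draw all graphs on the sphere.
The \emph{length} of a face of a connected plane graph is the length of its boundary walk.

A \emph{ladder} in a triangulation is a path $s_0s_1\dots s_\ell$ with $\ell\geq 2$ such that $s_{i-1}s_is_{i+1}$ bounds a face for every $0<i<\ell$.
These faces are the \emph{ladder faces}.
The edges of the path are the \emph{rungs}, and $s_0s_1$ and $s_{\ell-1}s_\ell$ are the \emph{end rungs}.
Each end rung and each edge $s_{i-1}s_{i+1}$ lies in exactly one face of the ladder, while every other rung lies in two.

\begin{defn}\label{def:base}
 A \emph{base} is a $4$-connected triangulation $\Theta$ with three vertex-disjoint ladders, such that the subgraph induced by the vertices of the ladders is disconnected or has a face of length at least~$5$.
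\end{defn}

Call a face of a base $\Theta$ \emph{plain} if it is not a ladder face.
The \emph{frame} $B$ of $\Theta$ is constructed as follows.
\begin{itemize}
 \item Into each plain face $\varphi$ insert a \emph{small triangle}, with one new vertex $v_{\varphi,e}$ for each of the three edges $e$ of $\varphi$. Join $v_{\varphi,e}$ to both ends of $e$.
 \item Delete every edge of $\Theta$ that is not a rung.
\end{itemize}
Each plain face $\varphi$ gives rise to four triangular faces of $B$, namely its small triangle and one triangle at each corner of $\varphi$.
All other faces of $B$ are called \emph{rooms}.
They come in three kinds.
\begin{itemize}
 \item A deleted edge $e=ss'$ between plain faces $\varphi,\varphi'$ gives the room $s\,v_{\varphi,e}\,s'\,v_{\varphi',e}$.
 \item A deleted edge $e=s_{i-1}s_{i+1}$ between a ladder face and a plain face $\varphi$ gives the room $s_{i-1}\,s_i\,s_{i+1}\,v_{\varphi,e}$.
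 \item An end rung $e=ss'$ with incident plain face $\varphi$ gives the room $s\,s'\,v_{\varphi,e}$.
\end{itemize}
Let $r$ be the number of rooms. We have the following.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
 \item Every room is bounded by an induced cycle, every triangle of $B$ bounds a face, and exactly six rooms are triangles.\label{P:triangles}
 \item Every vertex of a small triangle lies on exactly one room.\label{P:one}
 \item The number of vertices of $\Theta$ plus the number of small triangles equals $r-1$.\label{P:count}
\end{enumerate}
The first two properties are immediate, since the rungs form a forest and the only neighbors of $v_{\varphi,e}$ outside its small triangle are the ends of $e$.
For~\ref{P:count}, let $\Theta$ have $N$ vertices and $p$ ladder faces.
Then there are $p+3$ rungs and $2N-4-p$ small triangles, and
\[
 r=(3N-6)-(p+3)+6=3N-3-p.
\]

Let $B^\star$ be the triangulation obtained from $B$ by placing a new vertex in each room and joining it to all vertices of that room.
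The next lemma says that $B^\star$ is $3/2$-tough as long as these new vertices are not deleted.

\begin{lem}\label{lem:key}
 For every $X\subseteq V(B)$ we have $c(B^\star-X)\leq\max\{1,\frac23|X|\}$.
\end{lem}
\begin{proof}
 Since $B^\star$ is a triangulation, each face of $B^\star[X]=B[X]$ contains at most one component of $B^\star-X$.
 Indeed, every edge crossed by a curve inside such a face has an end outside $X$, and such ends of consecutively crossed edges are equal or adjacent.

 For a set $Y$ inducing a connected subgraph of $B$, let
 \[
  \beta(Y)=|E(B[Y])|-|Y|+1-\tau(Y),
 \]
 where $\tau(Y)$ counts the faces of $B$ that are not rooms and have all three vertices in $Y$.
 These faces contain no vertex of $B^\star$.
 Hence Euler's formula gives $c(B^\star-X)\leq 1+\sum_Y\beta(Y)$, where $Y$ ranges over the vertex sets of the components of $B[X]$.
 It therefore suffices to prove the following.

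 \begin{claim}
  If $B[Y]$ is connected, then $\beta(Y)\leq 0$ or $3\beta(Y)+3\leq 2|Y|$.
 \end{claim}

 Let $U=Y\cap V(\Theta)$ and $u=|U|$, and let $f$ be the number of rungs with both ends in $U$.
 For a plain face $\varphi$, let $j_\varphi$ be the number of its corners in $U$, and $y_\varphi$ the number of vertices of its small triangle in $Y$.
 Let $g_\varphi$ be the number of edges of $B[Y]$ with an end in this small triangle, minus $y_\varphi$, minus the number of the four triangular faces arising from $\varphi$ that are counted in $\tau(Y)$.
 Then
 \begin{equation}\label{eq:beta}
  \beta(Y)=f-u+1+\sum_\varphi g_\varphi .
 \end{equation}
 A direct count shows that
 \[
  g_\varphi=0 \text{ if } y_\varphi=0,\qquad
  g_\varphi\leq\min\{j_\varphi,2\}-1 \text{ if } y_\varphi=1,\qquad
  g_\varphi=j_\varphi-1 \text{ if } y_\varphi\geq 2 .
 \]
 In all cases this yields
 \begin{equation}\label{eq:local}
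  3g_\varphi-2y_\varphi\leq\max\{0,j_\varphi-1\}.
 \end{equation}

 If $u=0$, then $Y$ lies in one small triangle and $\beta(Y)=0$.
 If $u=1$, then $f=0$ and all $g_\varphi\leq 0$, so $\beta(Y)\leq 0$ by~\eqref{eq:beta}.
 Assume from now on that $u\geq 2$.
 The graph $\Theta[U]$ is connected, because a path of $B[Y]$ that passes through a small triangle enters and leaves it at corners of one face of $\Theta$.

 Let $m$ be the number of edges of $\Theta[U]$, let $b$ be the number of end rungs among them, and let $a$ be the number of faces of $\Theta$ with all three corners in $U$.
 Consider the $2m$ incidences between edges of $\Theta[U]$ and faces of $\Theta$.
 Exactly $2f-b$ of them are between a rung and a ladder face.
 A ladder face with all corners in $U$ has one further incidence.
 A plain face $\varphi$ has $\max\{0,j_\varphi-1\}$ incidences, and one more if $j_\varphi=3$.
 Thus
 \begin{equation}\label{eq:incidences}
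  \sum_\varphi\max\{0,j_\varphi-1\}\leq 2m-(2f-b)-a .
 \end{equation}
 Let $\lambda$ be the sum of $\operatorname{length}(\psi)-4$ over all faces $\psi$ of $\Theta[U]$ that are not faces of $\Theta$.
 Summing the same quantity over all $m-u+2$ faces of $\Theta[U]$ gives $\lambda-a=2m-4(m-u+2)$, that is,
 \begin{equation}\label{eq:euler}
  2m-a=4u-8-\lambda .
 \end{equation}
 Finally, let $k=u-f\geq 1$. This is the number of components of the forest on $U$ formed by the rungs.
 Combining~\eqref{eq:beta}--\eqref{eq:euler}, we obtain
 \begin{align*}
  3\beta(Y)+3-2|Y| &= 3f-5u+6+\sum_\varphi(3g_\varphi-2y_\varphi)\\
  &\leq f-5u+6+b+(2m-a)\\
  &= b-k-2-\lambda .
 \end{align*}
 It remains to show that $b-k\leq\lambda+2$.

 \begin{description}
  \item[Case~1: $\Theta{[U]}$ is an edge or a triangle.]{\ \\}
   We have $b-k\leq f-k=u-2k\leq u-2$.
   If $u=2$, then $\lambda=-2$, and if $u=3$, then $\lambda=-1$.
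   In both cases $u-2=\lambda+2$.

  \item[Case~2: Case~1 does not apply.]{\ \\}
   As $\Theta$ has no separating triangle, every face of $\Theta[U]$ that is not a face of $\Theta$ has length at least~$4$. Hence $\lambda\geq 0$.
   A component of the forest on $U$ contains at most one end rung, unless it is an entire ladder, in which case it contains two.
   So $b-k\leq 3$, and equality holds only if $U$ is precisely the vertex set of the three ladders.
   If $b-k\leq 2$, we are done.
   Otherwise, since $\Theta[U]$ is connected, Definition~\ref{def:base} gives $\lambda\geq 1$.\qedhere
 \end{description}
\end{proof}

\section{Trees of Frames}\label{sec:trees}

We now fill the rooms with long tubes, each of which either ends or leads to another copy of the frame.

Two disjoint $4$-cycles $a_1a_2a_3a_4$ and $b_1b_2b_3b_4$ are \emph{joined} by adding the edges $a_ib_i$ and $a_ib_{i+1}$, with indices modulo~$4$.
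A triangle $a_1a_2a_3$ is \emph{joined} to a $4$-cycle $b_1b_2b_3b_4$ by adding $a_1b_1$, $a_1b_2$, $a_2b_2$, $a_2b_3$, $a_3b_3$, $a_3b_4$ and $a_3b_1$.
In both cases the annulus between the two cycles becomes triangulated.
A \emph{tube of length $h$} consists of disjoint $4$-cycles $Q_1,\dots,Q_h$, its \emph{rings}, where $Q_i$ is joined to $Q_{i+1}$ for all $i<h$.

Fix a frame $B$ with $r$ rooms, and choose one quadrilateral room as its \emph{entrance}.
For $d\geq 0$ and $h\geq 19$ we define a triangulation $G=G(B,d,h)$.
Take the complete $(r-1)$-ary rooted tree of depth $d$, with one copy of $B$ for each node.
The children of an inner node correspond to the $r-1$ rooms of its copy other than the entrance.
\begin{itemize}
 \item For each child, draw a tube of length $h$ in the corresponding room of the parent, and draw the child inside $Q_h$ with its entrance as outer face.
  Join the boundary of the room to $Q_1$, and join $Q_h$ to the boundary of the entrance.
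 \item In each room that is still unused, including the entrance of the root, draw a tube of length $h$.
  Join the boundary of the room to $Q_1$, and add one diagonal of $Q_h$.
\end{itemize}
The \emph{layers} of a tube are its rings together with the one or two room boundaries joined to it.
For a copy $F$ of $B$, the graph $G-V(F)$ has exactly $r$ components, one for each room. We call them the \emph{branches} at $F$.

A triangle of $G$ that contains a vertex of a tube lies in two consecutive layers, and by inspection it bounds a face.
Together with~\ref{P:triangles} this gives the following.
\begin{enumerate}[label=\textbf{(P\arabic*)},start=4]
 \item The separating triangles of $G$ are exactly the boundaries of the six triangular rooms of each copy of $B$.\label{P:separating}
\end{enumerate}

\begin{lem}\label{lem:tube}
 Let $Y$ be a set of vertices of one tube, and let $Z\subseteq V(G)$ be disjoint from this tube. Then
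 \[
  c(G-Z-Y)-c(G-Z)\leq\max\left\{\tfrac12|Y|,\ \tfrac23|Y|-1\right\}.
 \]
\end{lem}
\begin{proof}
 We delete $Y$ one ring at a time. Let $Y_i=Y\cap V(Q_i)$.

 Suppose first that we delete $Y_i$ while an adjacent ring $Q'$ is still intact.
 Let $Q''$ be the layer on the other side of $Q_i$, which is empty if there is no such layer.
 Only the component containing $Q_i$ is affected.
 It falls into parts, each of which meets $Q'\cup Q_i\cup Q''$.
 One part contains $Q'$ and all of $Q_i-Y_i$.
 From every other part pick a vertex of $Q''$.
 All neighbors of such a vertex in $Q_i$ belong to $Y_i$, and there are at least two of them.
 The picked vertices are pairwise non-adjacent.
 So if there is more than one, they are two opposite vertices of a $4$-cycle, and these have no common neighbor in $Q_i$.
 Hence the number of components grows by at most $\lfloor|Y_i|/2\rfloor$.

 For any index $j$, we can delete $Y_1,\dots,Y_{j-1}$ and then $Y_h,\dots,Y_{j+1}$ in this order, so that an adjacent ring is intact at every step.
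 If some $Y_j$ is empty, this choice of $j$ gives a total increase of at most $|Y|/2$.

 Otherwise take any $j$ and delete $Y_j$ last.
 Each part arising in this last step meets one of three consecutive layers, and each layer meets at most two parts.
 So the last step adds at most $5$ components.
 Since $\lfloor y/2\rfloor\leq(2y-1)/3$ for $1\leq y\leq 4$, the total increase is at most
 \[
  \tfrac23|Y|-\tfrac13(h-1)+5\leq\tfrac23|Y|-1.\qedhere
 \]
\end{proof}

\begin{prop}\label{prop:tough}
 The triangulation $G=G(B,d,h)$ is $3/2$-tough.
\end{prop}
\begin{proof}
 Let $X\subseteq V(G)$ with $c:=c(G-X)\geq 2$.
 Write $X_F$ for the part of $X$ in a copy $F$ of $B$, write $X_T$ for the part in a tube $T$, and let $X_0=\bigcup_F X_F$.
 Contracting every tube to a vertex turns $G$ into copies of $B^\star$ that are glued at single vertices along a tree.
 None of these vertices is in $X_0$, so
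 \[
  c(G-X_0)-1=\sum_F\bigl(c(B^\star-X_F)-1\bigr).
 \]
 We now delete the sets $X_T$ one after the other. By Lemmas~\ref{lem:key} and~\ref{lem:tube},
 \[
  c-1\leq\sum_F\max\left\{0,\ \tfrac23|X_F|-1\right\}+\sum_T\max\left\{\tfrac12|X_T|,\ \tfrac23|X_T|-1\right\}.
 \]
 Each summand is at most $2/3$ times the size of its set.
 If one of the maxima is attained by its second term, then $c\leq\frac23|X|$, as required.

 Otherwise $|X\setminus X_0|\geq 2c-2$.
 For $c\geq 4$ this gives $|X|\geq\frac32c$.
 For $c=2$ we have $|X|\geq 3$, because $G$ is $3$-connected.
 For $c=3$ we are done unless $|X|=4$ and $X_0=\emptyset$.
 In that case, as $G$ has no $K_{3,3}$-minor, some component of $G-X$ has only three neighbors.
 They form a $3$-cut of a triangulation, and hence a separating triangle.
 This triangle consists of vertices of tubes, contradicting~\ref{P:separating}.
\end{proof}

Next we show that a cycle cannot serve all rooms of a frame.

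\begin{lem}\label{lem:cycle}
 Let $F$ be a copy of $B$ in $G$. Every cycle of $G$ meets at most $r-1$ of the $r$ branches at $F$.
\end{lem}
\begin{proof}
 Suppose that a cycle $C$ meets $q\geq 2$ branches.
 Among the maximal subpaths of $C$ inside $F$, at least $q$ lead from one branch to a different one.
 Let $P$ be such a subpath.
 If $P$ contains a vertex of $\Theta$, assign $P$ to this vertex.
 Otherwise $P$ lies in a small triangle, and by~\ref{P:one} it contains at least two of its three vertices.
 Then assign $P$ to this triangle.
 As the subpaths are vertex-disjoint, the assignment is injective, and~\ref{P:count} gives $q\leq r-1$.
\end{proof}

\begin{prop}\label{prop:circ}
 For fixed $B$ and $h$, the graphs $G=G(B,d,h)$ with $d\geq 0$ satisfy $\operatorname{circ}(G)=O(|V(G)|^{\sigma})$, where $\sigma=\log_{r-1}(r-2)$.
\end{prop}
\begin{proof}
 Let $C$ be a cycle of $G$.
 If $C$ lies within one tube, it has at most $4h$ vertices.
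 Otherwise the copies of $B$ that meet $C$ form a non-empty subtree. Let $F_0$ be its root.
 For every other copy $F$ in this subtree, $C$ meets the branch at the entrance of $F$, since that branch contains $F_0$.
 By Lemma~\ref{lem:cycle}, the copy $F$ has at most $r-2$ children in the subtree.
 As $F_0$ has at most $r-1$ children, the subtree has $O((r-2)^d)$ nodes.
 Every vertex of $C$ lies in one of these copies or in a tube joined to one of them.
 So $C$ has length $O((r-2)^d)$, whereas $|V(G)|\geq(r-1)^d$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

It remains to choose suitable bases. A small one gives the exponent in Theorem~\ref{thm:short}.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
 Join two $4$-cycles $a_1a_2a_3a_4$ and $b_1b_2b_3b_4$.
 Add a vertex $x$ adjacent to all $a_i$ and a vertex $y$ adjacent to all $b_i$.
 The result is a $4$-connected triangulation $\Theta$ on $10$ vertices.
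 The paths
 \[
  a_1\,x\,a_2,\qquad a_3\,b_4\,a_4,\qquad b_1\,y\,b_2
 \]
 are disjoint ladders, each with a single ladder face.
 They cover all vertices except $b_3$, which has degree~$5$.
 So they induce a subgraph with a face of length~$5$, and $\Theta$ is a base.
 Its frame $B$ has $r=3\cdot 10-3-3=24$ rooms.
 By Propositions~\ref{prop:tough} and~\ref{prop:circ}, the graphs $G(B,d,19)$ are as required.
 For $t>3/2$, all $t$-tough triangulations are Hamiltonian by Whitney's theorem.
\end{proof}

For the other two theorems we use long ladders.

\begin{lem}\label{lem:far}
 For every $D$ there is a frame $B$ such that for all $d\geq 0$ and $h\geq\max\{19,D\}$ the separating triangles of $G(B,d,h)$ are pairwise at distance at least $D$.
\end{lem}
\begin{proof}
 Take a large hexagonal piece of the triangular lattice and add a vertex adjacent to its whole boundary.
 This is a $4$-connected triangulation $\Theta$.
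 Any zigzag path between two consecutive lattice lines is a ladder.
 Choose three long ladders, far from each other and from the boundary, so that no edge joins two of them and the six end rungs are pairwise at distance at least $D$ in $\Theta$.
 Then $\Theta$ is a base. Let $B$ be its frame and $G=G(B,d,h)$.

 By~\ref{P:separating} we only need to consider triangular rooms.
 A path between different copies of $B$ meets all $h$ rings of some tube.
 For two rooms of the same copy $F$, define $\pi\colon V(G)\to V(\Theta)$ as follows.
 It is the identity on the vertices of $\Theta$ in $F$, and it maps each vertex $v_{\varphi,e}$ of $F$ to an end of $e$.
 It maps each branch at $F$ to the image of one vertex of the corresponding room.
 The vertices of any room or small triangle of $F$ are mapped to corners of a single face of $\Theta$.
 Hence adjacent vertices of $G$ have equal or adjacent images, and $\pi$ does not increase distances.
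 Since each triangular room of $F$ is mapped onto its end rung, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
 Let $B$ be given by Lemma~\ref{lem:far}, and let $G=G(B,0,h)$ with $h\geq\max\{19,D\}$.
 This triangulation is $3/2$-tough by Proposition~\ref{prop:tough}, and it satisfies~(i) by~\ref{P:separating} and Lemma~\ref{lem:far}.
 Its branches are $r$ tubes, so by Lemma~\ref{lem:cycle} every cycle avoids one tube entirely.
 The last ring of that tube has distance at least $h$ from the cycle.
 As $|V(G)|=|V(B)|+4rh$, statement~(ii) holds with $\varepsilon=1/(|V(B)|+4r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
 Let $B$ be given by Lemma~\ref{lem:far} and let $h=\max\{19,D\}$.
 By Proposition~\ref{prop:tough} and Lemma~\ref{lem:far}, the graphs $G(B,d,h)$ belong to the class.
 By Proposition~\ref{prop:circ}, its shortness exponent is at most $\log_{r-1}(r-2)<1$.
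\end{proof}

\section{Tightness}\label{sec:tight}

By Whitney's theorem, the constant $3/2$ cannot be increased in any of Theorems~\ref{thm:short}--\ref{thm:far}.
The linear distance in Theorem~\ref{thm:dense} is clearly of the largest possible order.
The number six in that theorem cannot be lowered to three, since triangulations with at most three separating triangles are Hamiltonian~\cite{JY}.
The exponent in Theorem~\ref{thm:short} cannot be lowered below $\log_32$, by a theorem of Chen and Yu on $3$-connected planar graphs~\cite{CY}.

Theorem~\ref{thm:trees} is a limitation of a different kind.
It rests on the following special case of a result of Knauer and Ueckerdt.

\begin{prop}[{\cite[Proposition~3.2]{KU}}]\label{prop:KU}
 Let $G$ be a plane triangulation in which some outer edge lies in no separating triangle.
 Suppose that the separating triangles of $G$ can be assigned to pairwise distinct vertices, each to one of its own corners.
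 Then the edges of $G$ can be partitioned into two trees and a spanning tree of maximum degree at most~$3$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
 Let $G$ be a $3/2$-tough triangulation.
 Some edge lies in no separating triangle: if there are separating triangles, take an edge at a vertex inside an innermost one.
 Embed $G$ with such an edge on the outer face.
 The \emph{children} of a separating triangle $\Delta$ are the inclusion-maximal separating triangles properly inside $\Delta$.

 Consider $j\geq 1$ children of $\Delta$, and let $z\geq 1$ be the number of their vertices that are not on $\Delta$.
 Deleting these vertices and $\Delta$ leaves at least $j+1$ components, one inside each child and one outside $\Delta$.
 Hence $z+3\geq\frac32(j+1)$, which implies $z\geq j$.
 By Hall's theorem, the children of $\Delta$ can be assigned to distinct corners that lie inside $\Delta$.
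 For each vertex used in this way, $\Delta$ is the innermost separating triangle containing it in its interior.
 So different triangles $\Delta$ use different vertices.

 Similarly, any $j$ inclusion-maximal separating triangles have at least $3j/2$ vertices in total.
 They can therefore be assigned to distinct corners as well, and these lie inside no separating triangle.
 Now Proposition~\ref{prop:KU} applies.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that longest cycles in triangulations change abruptly at toughness $3/2$.
Above this value they are spanning, while at this value they can have sublinear length, or all stay at linear distance from some vertex.
We have not determined the shortness exponent of $3/2$-tough triangulations. It lies between $\log_32$ and $\log_{23}22$.
The bound that our construction gives in Theorem~\ref{thm:far} tends to $1$ as $D$ grows, and we do not know whether the true exponent does so too.

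\end{document}
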